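\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathscr E}
\newcommand{\CC}{\mathscr C}

\newtheorem{te}{Theorem}
\newtheorem*{mainte}{Main theorem}
\newtheorem{pr}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}

\title[Whitney extension by a Neumann series]{Whitney extension without loss of derivatives by a Neumann series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frerick, Jord\'a, and Wengenroth described geometrically the compact sets $K\subseteq\R^d$ whose smooth Whitney jets can be extended by one linear operator which is bounded from the $n$-th Whitney norm to the $\CC^n$-norm for every $n$. We give a short and elementary proof of their theorem. The geometric condition provides first order difference quotients on $K$. Taken with geometrically increasing step sizes, they form a diagonally dominant linear system whose solution approximates the derivatives of all orders at once. Neither Markov inequalities nor moment problems enter the construction.
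\end{abstract}

\maketitle

\section{The main result}

Whitney extended jets of order $n$ from a compact set $K\subseteq \R^d$ to functions in $\CC^n(\R^d)$ by a continuous linear operator, but his operator changes with $n$. The sets for which a single operator serves all orders were determined by Frerick, Jord\'a, and Wengenroth \cite{FJW16}:

\begin{mainte}
For a compact set $K\subseteq\R^d$, an extension operator $\EE(K)\to\CC^\infty(\R^d)$ without loss of derivatives exists precisely when the following condition holds for some $\varrho\in(0,1)$.
\begin{enumerate}
\item[{\rm (G)}] Whenever $x_0\in K$ and $\eps\in(0,1)$, one can find $x_1,\ldots,x_d\in K\cap B(x_0,\eps)$ with
\[
\dist(x_{n+1},\text{\rm affine hull}\{x_0,\ldots,x_n\})\ge\varrho\eps\quad\text{for }0\le n<d.
\]
\end{enumerate}
\end{mainte}

The purpose of this article is a simpler proof. We take from the literature only Whitney's classical theorem for jets of finite order and the partition of unity that goes with it. The other tools are Cramer's rule, Taylor's formula, and the invertibility of an operator $L$ with $\|I-L\|\le 1/2$.

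\section{Introduction}

Throughout, $K\subseteq\R^d$ is compact and non-empty, $B(x,\eps)$ is a closed euclidean ball, and functions may be real or complex valued. For a family $f=(f^{(\alpha)})_{|\alpha|\le n}$ of functions on $K$ and $x\in K$ we write
\[
T_x^n(f)(y)=\sum_{|\alpha|\le n}\frac{f^{(\alpha)}(x)}{\alpha!}(y-x)^\alpha
\]
and
\[
\|f\|_n=\sup_{\substack{|\alpha|\le n\\ x\in K}}|f^{(\alpha)}(x)|
+\sup_{\substack{|\alpha|\le n\\ x,y\in K,\ x\ne y}}
\frac{|f^{(\alpha)}(y)-\partial^\alpha T_x^n(f)(y)|}{|y-x|^{n-|\alpha|}} .
\]
The family belongs to the space $\EE^n(K)$ of Whitney jets of order $n$ if its members are continuous and the last quotients tend to $0$ uniformly as $|y-x|\to0$. The space $\EE(K)$ consists of the families $(f^{(\alpha)})_{\alpha\in\N_0^d}$ all of whose truncations are Whitney jets. For $g\in\CC^n(\R^d)$ we put $|g|_n=\sup\{|\partial^\alpha g(x)|:|\alpha|\le n,\ x\in\R^d\}$. By Taylor's formula,
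\begin{equation}\label{taylor}
|\partial^\alpha(g-T_x^n(g))(y)|\le 2d^n|g|_n\,|y-x|^{n-|\alpha|}\quad\text{for }|\alpha|\le n\text{ and }x,y\in\R^d .
\end{equation}

An {\em extension operator} is a linear map $E:\EE(K)\to\CC^\infty(\R^d)$ with $\partial^\alpha E(f)=f^{(\alpha)}$ on $K$ for all $\alpha$. It is {\em without loss of derivatives} if there are constants $C_n$ with
\[
|E(f)|_n\le C_n\|f\|_n\quad\text{for all }n\in\N_0\text{ and }f\in\EE(K).
\]
By density, such a map induces continuous extension operators $\EE^n(K)\to\CC^n(\R^d)$ for all $n$.

Operators which do not depend on the order of smoothness were constructed by Seeley \cite{Se} for half spaces, by Stein \cite{St} for Lipschitz domains, and, for Sobolev spaces, by Rogers \cite{Ro} for locally uniform domains. For the much larger theory in which a loss of derivatives is allowed see \cite{Fr} and the recent article \cite{DV}.

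Condition (G) comes from polynomial approximation. The set $K$ satisfies the {\em local Markov inequality} LMI($1$) if there are constants $c_k\geq 1$ such that
\[
|\nabla P(x_0)|\le c_k\,\eps^{-1}\sup\{|P(x)|:x\in K\cap B(x_0,\eps)\}
\]
for all polynomials $P$ of degree at most $k$, all $x_0\in K$, and all $\eps\in(0,1)$. Jonsson, Sj\"ogren, and Wallin \cite{JSW} proved that the case $k=1$ implies all the others, and (G) is the form which Bos and Milman \cite{BM} gave to this case. We do not use these results. They are recovered along the way, because we prove the main theorem as part of the following statement, which is also contained in \cite{FJW16}.

\begin{te}\label{equivalence}
For a compact set $K\subseteq\R^d$ the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $K$ satisfies {\rm (G)} for some $\varrho\in(0,1)$.
\item[{\rm (b)}] $K$ has an extension operator without loss of derivatives.
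\item[{\rm (c)}] $K$ satisfies {\rm LMI($1$)}.
\end{enumerate}
\end{te}

The difficulty lies in the construction of the operator. In \cite{FJW16} one first passes from (a) to (c) by \cite{JSW,BM}. The Markov inequalities of all degrees are then transferred to unbounded blow-ups of $K$, a weight is built by recursion over the degree, and an infinite moment problem is solved by duality. The resulting measures give substitutes for the derivatives of a jet, and these are inserted into Whitney's extension formula.

We keep the last step. The idea of replacing the Taylor polynomials in Whitney's formula by polynomials of growing degree which depend only on $f^{(0)}$ is due to Frerick, Jord\'a, and Wengenroth \cite{FJW11,FJW16}, and section 3 is a shortened variant of their argument. All the preceding steps are replaced by one linear system, which is written down directly from (G) and solved by a Neumann series. To our knowledge this is new, although two of its features have precedents. Higher derivatives are read off at larger distances also in \cite{FJW16}, with recursively chosen radii, and geometrically growing distances occur in Seeley's operator. Moreover, absorbing the derivatives of lower and higher order in a weighted maximum is a familiar way to prove inequalities of Landau--Kolmogorov type.

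Section 3 reduces (b) to the existence of suitable polynomials, and section 4 obtains them from (G). Section 5 contains the easy implications (b)$\Rightarrow$(c)$\Rightarrow$(a). They are known from \cite{BM,FJW11}, and we include the standard cut-off argument to make the proof complete.

\section{Construction of the extension operator}

Let $\Omega=\{y\in\R^d:\dist(y,K)<1\}$. We use two facts which go back to Whitney \cite{Wh} and hold for every compact set.

The first is the extension theorem of finite order, see \cite[Theorem 2.3.6]{Ho}: for $f\in\EE^n(K)$ there is $g\in\CC^n(\R^d)$ with
\begin{equation}\label{whitney}
\partial^\alpha g=f^{(\alpha)}\text{ on }K\text{ for }|\alpha|\le n,\qquad |g|_n\le C\|f\|_n,\qquad\supp g\subseteq\Omega,
\end{equation}
where $C$ does not depend on $f$. (The condition on the support is achieved with a fixed cut-off function.)

The second is Whitney's partition of unity on $\R^d\setminus K$, see \cite[Chapter VI, \S1]{St}, of which we retain the members whose supports meet $\Omega$. These are test functions $\varphi_i$, $i\in\N$, for which the numbers $\eps_i=\dist(\supp\varphi_i,K)$ lie in $(0,1)$ and the following holds with constants $M$ and $b_\beta$.
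\begin{enumerate}[(i)]
\item $\sum_i\varphi_i=1$ on $\Omega\setminus K$, and no point lies in more than $M$ supports.
\item $\eps_i\to0$ and $\diam(\supp\varphi_i)\le2\eps_i$.
\item $|\partial^\beta\varphi_i|\le b_\beta\,\eps_i^{-|\beta|}$ for all $\beta\in\N_0^d$.
\end{enumerate}

\begin{te}\label{gluing}
Assume that there are constants $C_n$ and, for $x\in K$ and $\eps\in(0,1)$, linear maps $S_{x,\eps}$ from $\EE(K)$ into the polynomials such that
\begin{equation}\label{approx}
\left|\partial^\alpha\big(S_{x,\eps}(f)-T_x^n(f)\big)(x)\right|\le C_n\,\eps^{n-|\alpha|}\|f\|_n
\end{equation}
for all $n\in\N_0$, $\alpha\in\N_0^d$, and $f\in\EE(K)$. Then there is an extension operator for $K$ without loss of derivatives.
\end{te}

\begin{proof}
Choose $x_i\in K$ at distance $\eps_i$ from $\supp\varphi_i$. By (ii) we have $\supp\varphi_i\subseteq B(x_i,3\eps_i)$, and the supports are locally finite in $\R^d\setminus K$. With $S_i=S_{x_i,\eps_i}$ we define a linear map by
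\[
E(f)=f^{(0)}\ \text{ on }K,\qquad E(f)=\sum_i\varphi_i\,S_i(f)\ \text{ on }\R^d\setminus K .
\]
Fix $n\in\N_0$ and $f\in\EE(K)$, and take $g$ as in \eqref{whitney}. Then, on all of $\R^d$,
\[
E(f)=g+\sum_ih_i,\quad\text{where }h_i=\varphi_i\,(S_i(f)-g).
\]
Let $|\beta|\le n$ and $y\in B(x_i,3\eps_i)$. We expand the polynomial $\partial^\beta(S_i(f)-T^n_{x_i}(f))$ around $x_i$ and get from \eqref{approx}
\begin{align*}
\left|\partial^\beta\big(S_i(f)-T_{x_i}^n(f)\big)(y)\right|
&\le C_n\|f\|_n\sum_{\alpha}\eps_i^{n-|\beta|-|\alpha|}\frac{(3\eps_i)^{|\alpha|}}{\alpha!}\\
&=e^{3d}C_n\,\eps_i^{n-|\beta|}\|f\|_n .
\end{align*}
By \eqref{taylor} and \eqref{whitney}, a bound of the same form holds for $g-T_{x_i}^n(f)$, and hence for $S_i(f)-g$. Leibniz's rule and (iii) now give
\begin{equation}\label{pieces}
|\partial^\beta h_i|\le C'\eps_i^{n-|\beta|}\|f\|_n\quad\text{on }\R^d\text{ for }|\beta|\le n,
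\end{equation}
with $C'$ independent of $i$ and $f$.

For $n\ge1$, property (i) and \eqref{pieces} yield $|h_p+\cdots+h_q|_{n-1}\le MC'\|f\|_n\sup_{i\ge p}\eps_i$, so that $\sum_ih_i$ converges in the norm $|\cdot|_{n-1}$. Each $h_i$ vanishes near $K$. Therefore $E(f)\in\CC^{n-1}(\R^d)$, and $\partial^\beta E(f)=\partial^\beta g=f^{(\beta)}$ on $K$ for $|\beta|\le n-1$. Since $E$ does not depend on $n$, the function $E(f)$ is smooth and extends the whole jet $f$.

Finally, let $n\geq 0$ and $|\beta|\le n$. On $K$ we have $|\partial^\beta E(f)|=|f^{(\beta)}|\le\|f\|_n$. Outside $K$ the sum is locally finite, and (i), \eqref{whitney}, and \eqref{pieces} give $|\partial^\beta E(f)|\le(C+MC')\|f\|_n$.
\end{proof}

\section{Construction of the polynomials}

In this section $K$ satisfies (G), and we put
\[
A=d\varrho^{-d}\quad\text{and}\quad\lambda=2e^dA .
\]
In view of theorem \ref{gluing}, the implication (a)$\Rightarrow$(b) is a consequence of the following proposition.

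\begin{pr}\label{polynomials}
For $x\in K$ and $\eps\in(0,1)$ there are polynomials $S_{x,\eps}(f)$, depending linearly on $f^{(0)}$ alone, which satisfy \eqref{approx} with $C_n=3A\lambda^{2n^2}$.
\end{pr}

The geometry is needed only to express the unit vectors $e_1,\ldots,e_d$ by chords of $K$.

\begin{lem}\label{chords}
For $x\in K$, $t\in(0,1)$, and $1\le j\le d$ there are points $y_1,\ldots,y_d\in K\cap B(x,t)$ and real numbers $a_1,\ldots,a_d$ with
\[
\sum_{i=1}^d a_i(y_i-x)=e_j\quad\text{and}\quad\sum_{i=1}^d|a_i|\le A/t .
\]
\end{lem}

\begin{proof}
Take the points given by (G) for $x$ and $t$. The volume of a parallelepiped is the product of its successive heights, so $|\det(y_1-x,\ldots,y_d-x)|\ge(\varrho t)^d$. If one column is replaced by $e_j$, the determinant has modulus at most $t^{d-1}$. Cramer's rule gives $|a_i|\le\varrho^{-d}/t$.
\end{proof}

Thus $\sum_ia_i(g(y_i)-g(x))$ is a difference quotient for $\partial_jg(x)$ with step size $t$. We look for a family $u$ with $u^{(0)}=f^{(0)}$ such that these difference quotients annihilate the formal Taylor remainders of $u$. Such an equation ties a component of order $k$ to one of order $k-1$, with a coefficient of size $1/t$, and to those of orders $k+1,k+2,\ldots$, with coefficients of sizes $t,t^2,\ldots$. If $t$ grows geometrically with $k$, all these couplings are small in a suitable weighted norm.

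\begin{proof}[Proof of proposition \ref{polynomials}]
Fix $\eps\in(0,1)$. We use the step sizes $t_k=\lambda^{2k}\eps$ and the weights $w_k=\lambda^{k^2}\eps^k$, which are related by
\begin{equation}\label{weights}
w_k\,t_k^{m-k}=\lambda^{-(m-k)^2}w_m\quad\text{for all }k,m\in\N_0 .
\end{equation}
Let $N\in\N_0$ be maximal with $t_N<1$, and let $X$ be the Banach space of all families $u=(u^{(\alpha)})_{|\alpha|\le N}$ of bounded (not necessarily continuous) functions on $K$, with the norm
\[
\|u\|_X=\sup\{w_{|\alpha|}\,|u^{(\alpha)}(x)|:|\alpha|\le N,\ x\in K\}.
\]

We define a linear operator $L$ on $X$ by $(Lu)^{(0)}=u^{(0)}$ and the following rule. For each $x\in K$ and each $\alpha$ with $1\le k=|\alpha|\le N$ we fix a decomposition $\alpha=\beta+e_j$ with $\beta\in\N_0^d$, fix $y_i$ and $a_i$ from lemma \ref{chords} for $x$, $t_k$, and $j$, and set
\begin{equation}\label{system}
(Lu)^{(\alpha)}(x)=\sum_{i=1}^da_i\left(\partial^\beta T_x^N(u)(y_i)-u^{(\beta)}(y_i)\right).
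\end{equation}

We claim that $\|L-I\|\le1/2$. Insert
\[
\partial^\beta T_x^N(u)(y_i)=\sum_{|\gamma|\le N-k+1}\frac{u^{(\beta+\gamma)}(x)}{\gamma!}(y_i-x)^\gamma
\]
into \eqref{system}. Since $\sum_ia_i(y_i-x)=e_j$, the terms with $|\gamma|=1$ add up to $u^{(\beta+e_j)}(x)=u^{(\alpha)}(x)$. For $\|u\|_X\le1$ we estimate the remaining terms one by one and obtain
\begin{align*}
w_k\left|(Lu-u)^{(\alpha)}(x)\right|
&\le A\Bigg(\frac{w_k\,t_k^{-1}}{w_{k-1}}+\sum_{|\gamma|\ne1}\frac1{\gamma!}\,\frac{w_k\,t_k^{|\gamma|-1}}{w_{k+|\gamma|-1}}\Bigg)\\
&\le\frac A\lambda\,(1+e^d-d)\le\frac12,
\end{align*}
because each of the quotients involving the weights is at most $1/\lambda$ by \eqref{weights}. This proves the claim. Hence $L^{-1}=\sum_{m\ge0}(I-L)^m$ exists and has norm at most $2$.

For $f\in\EE(K)$ we now put
\[
\tilde f=(f^{(0)},0,\ldots,0)\in X,\qquad u=L^{-1}\tilde f,\qquad S_{x,\eps}(f)=T_x^N(u).
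\]
Thus $\partial^\alpha S_{x,\eps}(f)(x)$ equals $u^{(\alpha)}(x)$ for $|\alpha|\le N$ and vanishes for $|\alpha|>N$. It remains to check \eqref{approx}.

Suppose first that $n\le N$. Define $v\in X$ by $v^{(\alpha)}=f^{(\alpha)}$ for $|\alpha|\le n$ and $v^{(\alpha)}=0$ otherwise, so that $T_x^N(v)=T_x^n(f)$. Consider \eqref{system} for $v$. If $|\beta|=k-1>n$, the brackets vanish. If $k-1\le n$, they are remainders from the definition of the Whitney norm and so have modulus at most $t_k^{n-k+1}\|f\|_n$. In both cases \eqref{weights} gives
\[
w_k\left|(Lv)^{(\alpha)}(x)\right|\le A\,w_k\,t_k^{n-k}\|f\|_n\le A\,w_n\|f\|_n\quad\text{for }1\le k=|\alpha|\le N.
\]
As $(Lv)^{(0)}=f^{(0)}$, this says that $\|\tilde f-Lv\|_X\le Aw_n\|f\|_n$. Therefore
\[
\|u-v\|_X=\|L^{-1}(\tilde f-Lv)\|_X\le2A\lambda^{n^2}\eps^n\|f\|_n .
\]
Since $w_{|\alpha|}\ge\eps^{|\alpha|}$, we get \eqref{approx} for $|\alpha|\le N$. For $|\alpha|>N$ its left hand side is $0$.

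If $n>N$, then $1\le t_n^n=\lambda^{2n^2}\eps^n$, and the crude bound $\|u\|_X\le2\|\tilde f\|_X\le2\|f\|_n$ is enough. Indeed, for every $\alpha$,
\[
|\partial^\alpha S_{x,\eps}(f)(x)|+|\partial^\alpha T_x^n(f)(x)|\le3\eps^{-|\alpha|}\|f\|_n\le3\lambda^{2n^2}\eps^{n-|\alpha|}\|f\|_n .\qedhere
\]
\end{proof}

\section{Necessity of the geometric condition}

We complete the proof of theorem \ref{equivalence}. For the main theorem, only the case $k=1$ of the first argument is needed.

\begin{proof}[Proof of {\rm (b)$\Rightarrow$(c)}]
Let $E$ be an extension operator without loss of derivatives. Fix a smooth function $0\le\chi\le1$ with support in $B(0,1)$ which equals $1$ near $0$. Given a polynomial $P$ of degree at most $k$, a point $x_0\in K$, and $\eps\in(0,1)$, we put
\[
Q(z)=P(x_0+\eps z),\qquad h=\sup\{|P(x)|:x\in K\cap B(x_0,\eps)\},
\]
and we let $m$ be the sum of the moduli of the coefficients of $Q$. Below, $C\ge1$ denotes varying constants which do not depend on $P$, $x_0$, or $\eps$.

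The jet $f$ on $K$ of the function $x\mapsto(\chi Q)((x-x_0)/\eps)$ satisfies $\|f\|_0\le3h$ and, by \eqref{taylor}, $\|f\|_{k+1}\le C\eps^{-k-1}m$. Since $P$ is the $k$-th Taylor polynomial of $E(f)$ at $x_0$, we have
\[
|Q(z)|\le|E(f)|_0+C|E(f)|_{k+1}|\eps z|^{k+1}\le C\big(h+m|z|^{k+1}\big).
\]
All norms on the polynomials of degree at most $k$ are equivalent. Applying this to $z\mapsto Q(sz)$ we get, with constants independent of $s\in(0,1)$,
\[
s^km\le C\sup_{|z|\le1}|Q(sz)|\le C\big(h+s^{k+1}m\big).
\]
With the last constant $C$ and $s=1/(2C)$ it follows that
\[
\eps|\nabla P(x_0)|=|\nabla Q(0)|\le m\le(2C)^{k+1}h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm (c)$\Rightarrow$(a)}]
Let $x_0\in K$ and $\eps\in(0,1)$, and suppose that $x_1,\ldots,x_n$ have been chosen, where $0\le n<d$. Take a unit vector $b$ orthogonal to $x_1-x_0,\ldots,x_n-x_0$. The Markov inequality for $P(x)=\langle b,x-x_0\rangle$ yields $x_{n+1}\in K\cap B(x_0,\eps)$ with $|P(x_{n+1})|\ge\eps/c_1$. Now $|P(x_{n+1})|$ is the distance from $x_{n+1}$ to the hyperplane $\{P=0\}$, which contains $x_0,\ldots,x_n$. Hence (G) holds with $\varrho=1/(2c_1)$.
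\end{proof}

\end{document}
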